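# A short proof of the Linear Superposition Principle for linear trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Linear Superposition Principle describes all spectra of real symmetric matrices whose graph is a linear tree. Johnson, Li and Walker proved its necessity, and Johnson and Wakhare proved its sufficiency. We give a short, self-contained proof of both directions. Sufficiency is one application of the implicit function theorem, in coordinates in which the Jacobian is diagonal. Necessity is read off from a nonzero term of one determinant.

## 1. Introduction

For a graph $G$, let $\mathcal S(G)$ be the set of real symmetric matrices whose nonzero off-diagonal entries correspond exactly to the edges of $G$. Let $m_A(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $A$. The *ordered multiplicity list* of $A$ lists the multiplicities of its distinct eigenvalues, from the smallest eigenvalue to the largest.

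A tree is *linear* if some path, called the *spine*, contains all its vertices of degree at least 3. Deleting the spine leaves paths, called *arms*, each attached by one end to one spine vertex. A vertex together with its arms is a *generalized star*, centred at that vertex. Thus a linear tree is a sequence of generalized stars whose consecutive centres are joined through *connecting paths*, possibly empty.

Let $M$ be a real symmetric matrix whose graph is a generalized star, and obtain $M'$ by deleting the row and column of the centre. The *upward list* of $M$ records $m_M(\lambda)$ as $\lambda$ increases through the numbers that are eigenvalues of $M$ or of $M'$. An entry is *upward*, and carries a hat, if $m_{M'}(\lambda)=m_M(\lambda)+1$. The entry $\hat 0$ can occur.

An *LSP table* for a linear tree has one row for each star and each connecting path, in their order along the spine, subject to three rules.

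- **(L1)** The row of a star is one of its upward lists, and the row of a connecting path with $s$ vertices is a list of $s$ non-upward ones. Non-upward zeros may be inserted in either kind of row.
- **(L2)** No column consists only of non-upward zeros.
- **(L3)** Any two non-upward ones in a column are separated by an upward entry.

The table *generates* the list of its nonzero column sums.

**Theorem 1 (Linear Superposition Principle [JLW, JW]).** *Let $T$ be a linear tree. A list is the ordered multiplicity list of a matrix in $\mathcal S(T)$ if and only if an LSP table generates it. Every such list is realized with any prescribed increasing sequence of distinct eigenvalues.*

### Previous proofs

Johnson, Leal Duarte and Saiago [JLS] treated generalized stars and double generalized stars. Johnson, Li and Walker [JLW] formulated the principle and proved necessity. They also proved sufficiency for caterpillars and for trees with two vertices of degree at least 3.

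Johnson and Wakhare [JW] proved sufficiency in general, and I know of no other general proof. Their main lemma selects certain entries of a star matrix and certain eigenvalues of its truncated arms as variables. A computation in five stages then reduces the Jacobian to a Cauchy-type determinant. The argument also uses the classification for generalized stars, the Parter–Wiener theorem, the two-spectra theorem for tridiagonal matrices, and a Jacobian lemma from [JSW]. It refers to [JLW] for necessity and for the details of joining the stars.

### What is new

We prove all of Theorem 1 without assuming any of those results. We use only elementary linear algebra, partial fractions and the implicit function theorem. There are two new steps.

1. **Sufficiency (§3).** Each star affects the rest of the tree through one rational function, whose zeros can be varied freely. With these zeros as the unknowns, the Jacobian for the whole tree is diagonal. No selection of variables or determinant evaluation is needed.
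2. **Necessity (§4).** Constructing a table from a matrix is a bipartite matching problem. A short monotonicity argument shows that a matrix supported on the allowed pairs is nonsingular, so the matching exists.

The other ingredients are known. Perturbing a direct sum while imposing determinant conditions on subtrees is the method of [JSW, JLW]. Describing arms by spectral data in this setting is an idea of [JW]. Partial fractions are used for trees in [L, JLS], and the change of basis on an arm is the Lanczos process [BG]. Necessity can be viewed as refining, in this setting, the factorization of the determinant of a matrix Herglotz function into scalar Herglotz functions [R]. We do not use that factorization.

### The principle with numerical eigenvalues

Let $T$ have $n$ vertices, and number *all* the spine vertices $1,\dots,k$ in order. A spine vertex may have no arms.

An *arm assignment* gives each arm with $\ell$ vertices a set of $\ell$ distinct real numbers. Let $P_i$ be the union of the sets on the arms at vertex $i$, and let $r_i(\lambda)$ be the number of these sets that contain $\lambda$. Put

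$$
\delta(\lambda)=\sum_{i:\,\lambda\in P_i}\bigl(r_i(\lambda)-1\bigr),
\qquad N=\sum_{i=1}^k\bigl(|P_i|+1\bigr).
$$

The arms have $n-k$ vertices in total, so

$$
\sum_\lambda\delta(\lambda)=n-N. \tag{1}
$$

The *gaps* of a finite set $P\subset\mathbb R$ are the $|P|+1$ components of $\mathbb R\setminus P$. A set *interlaces* $P$ if it consists of one point from each gap. A *$\lambda$-block* is a maximal nonempty run of consecutive indices $i$ with $\lambda\notin P_i$.

**Theorem 2.** *Fix an arm assignment. A function $m:\mathbb R\to\mathbb Z_{\ge0}$ equals $m_A$ for some $A\in\mathcal S(T)$ whose arm submatrices have the assigned spectra if and only if there are sets $Z_1,\dots,Z_k$ such that:*

- **(a)** *$Z_i$ interlaces $P_i$ for every $i$;*
- **(b)** *for every $\lambda$, each $\lambda$-block contains at most one $i$ with $\lambda\in Z_i$;*
- **(c)** *$m(\lambda)=\delta(\lambda)+\#\{i:\lambda\in Z_i\}$ for every $\lambda$.*

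In terms of tables, $P_i$ marks the upward entries of row $i$ and $Z_i$ marks its non-upward ones. We prove Theorem 2 in §§2–4 and translate it into Theorem 1 in §5.

## 2. Reduction to the spine

For a finite set $P\subset\mathbb R$, a *$P$-function* is a function

$$
f(t)=t-a-\sum_{\mu\in P}\frac{w_\mu}{t-\mu},\qquad a\in\mathbb R,\quad w_\mu>0 .
$$

Note that $f'\ge1$ off $P$.

**Lemma 3.** *The $P$-functions are exactly the functions $\prod_{\zeta\in Z}(t-\zeta)\big/\prod_{\mu\in P}(t-\mu)$ with $Z$ interlacing $P$.*

*Proof.* A $P$-function increases from $-\infty$ to $+\infty$ on each gap, so it has one zero in each. These are all the roots of $f(t)\prod_{\mu\in P}(t-\mu)$, a monic polynomial of degree $|P|+1$.

Conversely, the quotient has a partial fraction expansion of the displayed shape, with

$$
-w_\mu=\prod_{\zeta\in Z}(\mu-\zeta)\Big/\prod_{\nu\in P\setminus\{\mu\}}(\mu-\nu).
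$$

This is negative, because to the right of $\mu$ there is exactly one more point of $Z$ than of $P$. ∎

Call a symmetric tridiagonal matrix *Jacobi* if all entries next to its diagonal are nonzero. By the three-term recurrence, an eigenvector for a given eigenvalue is determined by its first entry. Hence a Jacobi matrix has simple eigenvalues, and its eigenvectors have nonzero first entries. In particular, the arm spectra of any $A\in\mathcal S(T)$ form an arm assignment.

Given an arm assignment, a *spine matrix* is a matrix function

$$
J(t)=\operatorname{diag}\bigl(f_1(t),\dots,f_k(t)\bigr)-C,
$$

where $f_i$ is a $P_i$-function and $C$ is a constant Jacobi matrix with zero diagonal. Write $J_B$ for its principal submatrix on $B$. If $B$ is a $\lambda$-block, then $J_B(\lambda)$ is a well-defined Jacobi matrix, so its nullity is at most 1. Call the $\lambda$-block *singular* if $\det J_B(\lambda)=0$.

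**Lemma 4.** *Fix an arm assignment. For every $A\in\mathcal S(T)$ with these arm spectra there is a spine matrix $J$ such that*

$$
m_A(\lambda)=\delta(\lambda)+\#\{\text{singular }\lambda\text{-blocks}\}\qquad\text{for all }\lambda. \tag{2}
$$

*Conversely, for every spine matrix $J$ there is such an $A$ satisfying (2).*

*Proof.* We first replace arms by leaves. Suppose an arm has Jacobi matrix $M$ of order $\ell$ and is coupled to its spine vertex by the vector $\beta e_1$, where $\beta\ne0$. An orthogonal change of basis on the arm turns $(M,\beta e_1)$ into $(D,c)$, where $D$ is diagonal with distinct diagonal entries and $c$ has no zero entry.

Every such pair $(D,c)$ arises in this way. Indeed, $c,Dc,\dots,D^{\ell-1}c$ are linearly independent by Vandermonde's determinant. Gram–Schmidt turns them into an orthonormal basis $q_1=c/\|c\|,q_2,\dots,q_\ell$. For $j<\ell$, the vector $Dq_j$ lies in the span of $q_1,\dots,q_{j+1}$ but not in the span of $q_1,\dots,q_j$. Being symmetric, $D$ is therefore Jacobi in this basis, and $c$ becomes $\|c\|e_1$.

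So we may replace the arms at vertex $i$ by a set $L_i$ of leaves. Their diagonal entries $\mu_p$ are the assigned numbers, and their edge weights $c_p$ are arbitrary nonzero numbers. Write the spine submatrix of $A$ as $\operatorname{diag}(a_i)+C$, and set

$$
f_i(t)=t-a_i-\sum_{p\in L_i}\frac{c_p^2}{t-\mu_p}.
$$

This defines a spine matrix, and every spine matrix is obtained by a suitable choice of $a_i$, $c_p$ and $C$.

It remains to prove (2). With spine coordinates $u_i$ and leaf coordinates $y_p$, the eigenvector equations are

$$
(\lambda-\mu_p)y_p=c_pu_i\quad(p\in L_i),\qquad
(\lambda-a_i)u_i-\sum_{p\in L_i}c_py_p=(Cu)_i .
$$

If $\lambda\notin P_i$, the leaf equations determine the $y_p$, and the last equation becomes $f_i(\lambda)u_i=(Cu)_i$.

If $\lambda\in P_i$, the leaf equations say exactly that $u_i=0$ and that $y_p=0$ whenever $\mu_p\ne\lambda$. The last equation is then one linear equation, with nonzero coefficients, in the other $r_i(\lambda)$ unknowns $y_p$. Whatever $u$ is, it leaves $r_i(\lambda)-1$ of them free.

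Hence $m_A(\lambda)=\delta(\lambda)+\sum_B\dim\ker J_B(\lambda)$, summed over the $\lambda$-blocks. This is (2). ∎

## 3. Proof of sufficiency in Theorem 2

Suppose (a)–(c) hold. Introduce $N$ real variables $z_{i\lambda}$, one for each pair $(i,\lambda)$ with $\lambda\in Z_i$. Let $z^0$ be the point with $z^0_{i\lambda}=\lambda$. With $H$ the adjacency matrix of the spine, put

$$
f_i(t)=\frac{\prod_{\zeta\in Z_i}(t-z_{i\zeta})}{\prod_{\mu\in P_i}(t-\mu)},
\qquad J(t)=\operatorname{diag}\bigl(f_i(t)\bigr)-\varepsilon H .
$$

By (a) and Lemma 3, $J$ is a spine matrix whenever $z$ is near $z^0$ and $\varepsilon\ne0$.

If $\lambda\in Z_i$, then $\lambda\notin P_i$, so $i$ lies in a $\lambda$-block $B$. Define

$$
F_{i\lambda}(z,\varepsilon)=\det J_B(\lambda).
$$

These are $N$ polynomials in $(z,\varepsilon)$. At $\varepsilon=0$,

$$
F_{i\lambda}(z,0)=\prod_{j\in B}f_j(\lambda)
=(\text{nonzero constant})\cdot\prod_{j\in B}\ \prod_{\zeta\in Z_j}(\lambda-z_{j\zeta}).
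$$

By (b), exactly one factor on the right vanishes at $z^0$, namely $\lambda-z_{i\lambda}$. So $F(z^0,0)=0$, and the Jacobian $\partial F/\partial z$ at $(z^0,0)$ is diagonal with nonzero diagonal entries.

By the implicit function theorem, $F(z,\varepsilon)=0$ has a solution with $\varepsilon\neq0$ and $z$ as close to $z^0$ as we wish. Let $A\in\mathcal S(T)$ be the matrix that Lemma 4 gives for the resulting $J$. Each $i$ with $\lambda\in Z_i$ lies in a singular $\lambda$-block, and these blocks are distinct by (b). Thus (2) and (c) give $m_A(\lambda)\ge m(\lambda)$ for all $\lambda$. By (1), $\sum_\lambda m(\lambda)=n=\sum_\lambda m_A(\lambda)$. Hence $m_A=m$. ∎

## 4. Proof of necessity in Theorem 2

Let $A\in\mathcal S(T)$ have the assigned arm spectra, and take $J$ from Lemma 4. A *singular pair* is a pair $s=(\lambda_s,B_s)$ in which $B_s$ is a singular $\lambda_s$-block. Summing (2) over $\lambda$ and using (1) shows that there are $N$ singular pairs. There are also $N$ pairs $(i,I)$ in which $I$ is a gap of $P_i$. We will match the two collections.

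For each $s$, choose a nonzero null vector of $J_{B_s}(\lambda_s)$ and extend it by zeros to $u^s\in\mathbb R^k$. Define an $N\times N$ matrix $W$ by

$$
W_{(i,I),\,s}=\begin{cases}u^s_i&\text{if }\lambda_s\in I,\\ 0&\text{otherwise.}\end{cases}
$$

**Claim.** *$W$ is nonsingular.*

*Proof.* Suppose $Wx=0$, and consider the step function

$$
U(t)=\sum_{s:\ \lambda_s\le t}x_su^s\in\mathbb R^k .
$$

Its coordinate $U_i$ vanishes near $-\infty$. It does not jump at points of $P_i$, because $u_i^s=0$ when $\lambda_s\in P_i$. Its jumps within each gap of $P_i$ sum to zero, because $Wx=0$. So $U_i$ also vanishes near every pole of $f_i$ and near $+\infty$. Put

$$
E(t)=U(t)^{\mathsf T}J(t)\,U(t),
$$

reading $f_iU_i^2$ as $0$ at the poles of $f_i$.

The function $E$ is continuous at every $\lambda$. Indeed, for $t$ near $\lambda$ we have $U_i(t)=0$ whenever $\lambda\in P_i$, so

$$
E(t)=\sum_B U_B(t)^{\mathsf T}J_B(t)\,U_B(t),
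$$

where $B$ runs over the $\lambda$-blocks and $U_B$ is the restriction of $U$ to $B$. Each $J_B$ is continuous at $\lambda$. The jump of $U_B$ at $\lambda$ lies in the kernel of the symmetric matrix $J_B(\lambda)$, so it does not change the value of the quadratic form.

Outside a finite set,

$$
E'(t)=\sum_i f_i'(t)\,U_i(t)^2\ \ge\ \|U(t)\|^2 .
$$

So $E$ is nondecreasing. Since it vanishes near $\pm\infty$, it vanishes identically, and hence so does $U$. In particular, every jump $\sum_{s:\,\lambda_s=\lambda}x_su^s$ is zero. The vectors $u^s$ in such a sum are nonzero and have disjoint supports, so $x=0$. This proves the claim. ∎

Some term in the permutation expansion of $\det W$ is therefore nonzero. It gives a bijection $(i,I)\mapsto(\lambda,B)$ onto the singular pairs such that always $\lambda\in I$ and $i\in B$.

Let $Z_i$ consist of the numbers $\lambda$ matched with the pairs $(i,I)$. Then (a) holds. For fixed $\lambda$, sending $i$ to its $\lambda$-block is a bijection from $\{i:\lambda\in Z_i\}$ onto the singular $\lambda$-blocks. This gives (b), and by (2) it gives (c) for $m=m_A$. Theorem 2 is proved. ∎

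## 5. Proof of Theorem 1

It remains to translate between sets and tables.

**Connecting paths.** The row of a connecting path with $s$ vertices can be split into $s$ rows, each containing a single non-upward one. Conversely, (L3) forces the ones in $s$ such consecutive rows into distinct columns, so these rows can be merged. Both operations preserve (L2), (L3) and the column sums. A star with no arms has the upward list $(1)$. We may therefore use tables with one row for each spine vertex $i$, namely the row of the star centred at $i$.

**Upward lists.** Apply Lemma 4 to this star alone, with its centre as the spine. A number $\mu\in P_i$ has multiplicity $r_i(\mu)-1$ and is upward. The other eigenvalues are the zeros of $f_i$. They are simple and non-upward, and they interlace $P_i$ by Lemma 3. Every arm assignment occurs, so the upward lists of the star are exactly

$$
\bigl(1,\ \widehat{r_i(\mu_1)-1},\ 1,\ \dots,\ 1,\ \widehat{r_i(\mu_q)-1},\ 1\bigr), \tag{3}
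$$

where $P_i=\{\mu_1<\dots<\mu_q\}$ and $r_i$ come from an arm assignment on the star.

**From a matrix to a table.** Given $A\in\mathcal S(T)$, take its arm assignment and the sets $Z_i$ from Theorem 2. Make one column for each $\lambda\in\bigcup_i(P_i\cup Z_i)$, in increasing order. In row $i$, enter $\widehat{r_i(\lambda)-1}$ if $\lambda\in P_i$, enter $1$ if $\lambda\in Z_i$, and enter $0$ otherwise.

Rule (L1) follows from (a) and (3), and (L2) holds by construction. Rule (L3) is exactly (b), since the upward entries of column $\lambda$ are what separate the $\lambda$-blocks. By (c), the column sums are the numbers $m_A(\lambda)$.

**From a table to a matrix.** Given an LSP table, label its columns by any increasing sequence of real numbers. Row $i$ comes from a list (3). Transport the corresponding arm assignment by an increasing bijection so that $P_i$ becomes the set of labels of the upward entries in that row. Let $Z_i$ be the set of labels of its non-upward ones.

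Then (3) gives (a), and (L3) gives (b). The right side of (c) is the sum of the column labelled $\lambda$, and it is zero if $\lambda$ is not a label. Theorem 2 therefore gives a matrix in $\mathcal S(T)$ with the generated list. Its distinct eigenvalues are the labels of the columns with nonzero sum, and these can be prescribed arbitrarily in increasing order. ∎

## References

The references are for credit only; the proofs above do not depend on them.

- **[BG]** D. Boley and G. H. Golub, A survey of matrix inverse eigenvalue problems, *Inverse Problems* 3 (1987), 595–622.
- **[JLS]** C. R. Johnson, A. Leal Duarte and C. M. Saiago, Inverse eigenvalue problems and lists of multiplicities of eigenvalues for matrices whose graph is a tree: the case of generalized stars and double generalized stars, *Linear Algebra Appl.* 373 (2003), 311–330.
- **[JLW]** C. R. Johnson, A. A. Li and A. J. Walker, Ordered multiplicity lists for eigenvalues of symmetric matrices whose graph is a linear tree, *Discrete Math.* 333 (2014), 39–55.
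- **[JSW]** C. R. Johnson, B. D. Sutton and A. J. Witt, Implicit construction of multiple eigenvalues for trees, *Linear Multilinear Algebra* 57 (2009), 409–420.
- **[JW]** C. R. Johnson and T. Wakhare, The inverse eigenvalue problem for linear trees, *Discrete Math.* 345 (2022), 112737; arXiv:1906.06257.
- **[L]** A. Leal Duarte, Construction of acyclic matrices from spectral data, *Linear Algebra Appl.* 113 (1989), 173–182.
- **[R]** J. Reiffenstein, Higher-order interlacing for matrix-valued meromorphic Herglotz functions, *J. Math. Anal. Appl.* (2022), 126260; arXiv:2108.10746.
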